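\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\PlGH}{\operatorname{Pl\text{-}GH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{A shortest path identity for classifying the complexity\\ of planar graph homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the dichotomy of Cai and Maran for planar graph homomorphisms defined by full rank $4\times4$ matrices with non-negative real entries. The proof rests on one identity: after normalization, the entries of every realizable positive matrix multiply along the shortest paths of a fixed graph. The only hardness results we use are those for colorings of planar graphs and for independent sets of planar bipartite graphs.
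\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{homomorphism} from a graph $G$ to a graph $H$ assigns a vertex of $H$ to each vertex of $G$, so that adjacent vertices receive adjacent images. To count homomorphisms with weights, one replaces $H$ by a symmetric $q\times q$ matrix $M$ and forms the \emph{partition function} of a multigraph $G=(V,E)$,
\[
Z_M(G)=\sum_{\sigma:V\to[q]}\ \prod_{(u,v)\in E}M_{\sigma(u)\sigma(v)}.
\]
On unrestricted inputs, the complexity of $Z_M$ has been classified for 0-1 matrices~\cite{DG}, non-negative matrices~\cite{BG}, real matrices~\cite{GGJT} and complex matrices~\cite{CCL}.

Let $\PlGH(M)$ be the problem of computing $Z_M(G)$ for planar $G$. Here there are more tractable cases. The FKT algorithm evaluates the Ising model on planar graphs~\cite{Fis,Kas}, and Valiant's holographic algorithms~\cite{Val} apply it to many other problems. This method accounts for all the additional tractability when $q=2$~\cite{CLX,GW,CF} and when $q=3$~\cite{CM23}. Cai and Maran~\cite{CM24} proved the same for non-negative full rank $4\times4$ matrices: $\PlGH(M)$ is \#P-hard unless $M$ is a direct sum or a tensor product of smaller tractable matrices. Their proof removes multiplicative relations among eigenvalues one at a time. It treats six special forms of matrices separately, and needs a further case analysis when $M$ is not positive definite.

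Larger domains have since been understood. Cai, Maran and Young~\cite{CMY} proved hardness when planar gadgets separate the diagonal entries. Cai, Maran and Tang~\cite{CMT} found spectral criteria for hardness and settled tensor products of $2\times2$ matrices. Finally, Cai and Tang~\cite{CT} and, independently, Liu and Meng~\cite{LM} classified all non-negative matrices. The proof in~\cite{CT} goes through an algebra of entrywise logarithms and a classification of distance-regular graphs.

The work closest to ours is~\cite{LM}, and we take our starting point from it. Liu and Meng choose a realizable positive definite matrix whose logarithm has as many non-zero off-diagonal entries as possible. These entries are the edges of a graph $\Gamma$, and interpolation yields the matrices $K(s)$ whose entries are $s$ raised to the distances in $\Gamma$. They show that vertices at distance two have exactly two common neighbors, which are not adjacent. Their proof then identifies $\Gamma$ by a maximum entropy argument and a Euclidean embedding. It splits matrix logarithms into terms acting on one bit each, isolates tensor factors by interpolation in order to apply the Boolean dichotomy, and passes from positive definite matrices back to $M$. For $q=4$ the identification of $\Gamma$ is immediate, but the other three stages remain.

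Our goal is a short proof of the theorem of Cai and Maran (Theorem~\ref{thm:main}), for arbitrary real entries. We replace those three stages by two arguments which, to our knowledge, are new. First, we apply the maximality of $\Gamma$ to the entrywise product of $K(s)$ with an \emph{arbitrary} realizable positive matrix $N$. This shows that the normalized entries of $N$ multiply along shortest paths (Lemma~\ref{lem:path}). Since $N$ need not be positive definite, we may take $N=M$ and read off the tensor decomposition. Second, if the diagonal of $M$ is not constant, the largest entries of a single gadget encode independent sets (Lemma~\ref{lem:field}). So no tensor factor has to be isolated, and no earlier dichotomy for $\PlGH$ is needed. Appendix~\ref{app}, which is not part of this proof, shows that the same identity gives the dichotomy for positive full rank matrices of any size without the entropy argument.

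\section{Preliminaries}\label{sec:prelim}

\subsection{Model of Computation}

We use the model of~\cite[Section 2.1]{CM24}, in which $M$ is a fixed real matrix. Each of our reductions involves finitely many real constants, which depend only on $M$. They generate a finite extension of a field of rational functions $\mathbb{Q}(\xi_1,\dots,\xi_n)$, and a presentation of this extension is built into the Turing machine. Multiplying polynomially many constants, testing equality and solving linear systems then take polynomial time. Limits and logarithms serve only to prove that suitable constants exist.

We write $\le$ for polynomial time Turing reducibility. Input graphs may have parallel edges, and the proofs are the same whether or not loops are allowed.

\subsection{Definitions}

For $X\subseteq\R$, let $\Sym^{\tt F}_q(X)$ be the set of full rank symmetric $q\times q$ matrices with entries in $X$. A matrix is \emph{positive} if all its entries are positive. We write $J$ for the all-ones matrix, $\circ$ for the entrywise product, and $\cong$ for equality up to a simultaneous permutation of rows and columns. Directly from the definition,
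\begin{equation}\label{eq:sumprod}
Z_{A\otimes B}(G)=Z_A(G)Z_B(G),\qquad\text{and}\qquad Z_{A\oplus B}(G)=Z_A(G)+Z_B(G)\ \text{ for connected }G.
\end{equation}
Also, $Z_M$ is multiplicative over the components of $G$, so it always suffices to consider connected inputs.

\begin{definition}
An \emph{Ising matrix} is a matrix $\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$ with $a,b\ge0$. We call $M$ an \emph{Ising product} if $M\cong c\,A_1\otimes\dots\otimes A_r$ for some $c>0$, $r\ge0$ and Ising matrices $A_1,\dots,A_r$. We put $T(s)=\left(\begin{smallmatrix}1&s\\s&1\end{smallmatrix}\right)$.
\end{definition}

\begin{theorem}[\cite{Fis,Kas}]\label{thm:fkt}
If $A$ is an Ising matrix, then $\PlGH(A)$ is polynomial time tractable.
\end{theorem}

Real entries cause no difficulty here: $Z_A(G)$ is a polynomial in $a$ and $b$ whose coefficients can be interpolated from its values at integer points.

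Our reductions use thickening and stretching, as in~\cite{CM23,CM24}, and we treat the two together. A real symmetric matrix $N$ has two decompositions $N=\sum_{a=1}^k\lambda_a\Pi_a$. In the \emph{spectral} one, the $\lambda_a$ are the distinct non-zero eigenvalues and the $\Pi_a$ are the orthogonal projections onto their eigenspaces. In the \emph{entrywise} one, the $\lambda_a$ are the distinct non-zero entries and the $\Pi_a$ are the 0-1 matrices marking their positions.

\begin{definition}\label{def:gen}
For either decomposition and real $\mu_1,\dots,\mu_k$, we call $\sum_a\mu_a\Pi_a$ a \emph{substitute} of $N$ if, for all $m\ge1$ and all choices of indices,
\[
\lambda_{a_1}\cdots\lambda_{a_m}=\lambda_{b_1}\cdots\lambda_{b_m}\ \implies\ \mu_{a_1}\cdots\mu_{a_m}=\mu_{b_1}\cdots\mu_{b_m}.
\]
Let $\gen M$ be the smallest set that contains $M$ and that, whenever it contains $N$ and $N'$, also contains $N\circ N'$, $NN'N$ and all substitutes of $N$. Its members are called \emph{realizable}.
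\end{definition}

\begin{lemma}\label{lem:interp}
If $N\in\gen M$, then $\PlGH(N)\le\PlGH(M)$.
\end{lemma}
\begin{proof}
Choose a sequence $M=N_0,\dots,N_h=N$ in which each term arises from earlier terms by one operation. Consider planar graphs in which every edge is labeled by one of $N_0,\dots,N_j$ and is weighted by its own label. As $h$ is a constant, it is enough to remove the label $N_j$ by a polynomial time reduction. If $N_j=N'\circ N''$ we use two parallel edges, and if $N_j=N'N''N'$ we use a path of length three.

Suppose that $N_j=\sum_a\mu_a\Pi_a$ is a substitute of $N'=\sum_a\lambda_a\Pi_a$, and that it labels $m\ge1$ edges. Replace each of these edges by $n$ edges labeled $N'$, joined in series in the spectral case and in parallel in the entrywise case. This gadget acts as the matrix $\sum_a\lambda_a^n\Pi_a$. So the new partition function is
\[
\sum_{a_1,\dots,a_m}z_{a_1\dots a_m}(\lambda_{a_1}\cdots\lambda_{a_m})^n=\sum_{x\in\Lambda}c_x\,x^n .
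\]
Here $z_{a_1\dots a_m}$ is the partition function with the $m$ edges labeled $\Pi_{a_1},\dots,\Pi_{a_m}$, and on the right we have grouped the terms by the value $x$ of the product. The set $\Lambda$ consists of at most $(m+1)^k$ non-zero numbers. The values for $n=1,\dots,|\Lambda|$ therefore determine all $c_x$ through a Vandermonde system. By Definition~\ref{def:gen}, $x=\lambda_{a_1}\cdots\lambda_{a_m}$ determines $x'=\mu_{a_1}\cdots\mu_{a_m}$. The partition function we want is $\sum_x c_x\,x'$.
\end{proof}

We will use the following substitutes of $N$:
\begin{itemize}
\item the multiples $cN$ and the powers $N^n$ for integers $n\ge1$;
\item the powers $N^t$ for all real $t$, if $N$ is positive definite;
\item the 0-1 matrix $\Top(N)$ marking the largest entries of $N$, if $N$ is positive.
\end{itemize}
The last is a substitute because a product of $m$ entries attains its largest possible value exactly when every factor is a largest entry.

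If $M$ has full rank, then $I=(M^2)^0$ is realizable. Hence for every positive $N\in\gen M$, the diagonal part $D_N=I\circ N$ and the \emph{normalization}
\[
\widehat N=D_N^{-1/2}\,N\,D_N^{-1/2},\qquad \widehat N_{ij}=\frac{N_{ij}}{\sqrt{N_{ii}N_{jj}}},
\]
are realizable as well.

\section{Reduction from the Potts Model}\label{sec:potts}

In Sections~\ref{sec:potts}--\ref{sec:field} we fix $M\in\Sym_q^{\tt F}(\R_{>0})$ with $q\ge2$. The construction in this section is a variant of~\cite[Lemma 3.1]{LM}.

For a positive definite matrix $P$, let $\log P$ be its matrix logarithm. Let $\Gamma(P)$ be the graph on $[q]$ in which distinct $i,j$ are adjacent when $(\log P)_{ij}\ne0$. Among the matrices in $\gen M$ that are both positive and positive definite, such as $M^2$, \emph{choose $P$ so that $\Gamma=\Gamma(P)$ has the largest number of edges}. The graph $\Gamma$ is connected, for otherwise $P=\exp(\log P)$ would have a zero entry.

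Each function $f_{ij}(t)=(P^t)_{ij}$ is real analytic on $\R$ and is non-zero at $t=1$. Let $d_{ij}$ be its order of vanishing at $t=0$. Since $P^t=I+t\log P+O(t^2)$, we have $d_{ii}=0$, $d_{ij}=1$ on the edges of $\Gamma$, and $d_{ij}\ge2$ for all other pairs. Define $K(s)$ by
\[
K(s)_{ij}=s^{d_{ij}}.
\]

\begin{lemma}\label{lem:kernel}
$K(s)\in\gen M$ for every $s>0$.
\end{lemma}
\begin{proof}
Consider the functions $f_{ij}$, together with all differences of two finite products of them. These are countably many analytic functions, and each one that is not identically zero has countably many zeros. Choose $t$ outside all these countable sets. Then $P^t$ has no zero entry. Moreover, if two products of its entries are equal, then the corresponding products of the $f_{ij}$ are the same function, so the corresponding sums of the $d_{ij}$ are equal. Thus the replacement $(P^t)_{ij}\mapsto s^{d_{ij}}$ is well defined, and it makes $K(s)$ an entrywise substitute of $P^t$.
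\end{proof}

Our first source of hardness is the point $(1-q,0)$ in Vertigan's classification of the planar Tutte polynomial.

\begin{theorem}[\cite{Ver}]\label{thm:color}
For every fixed $q\ge3$, counting the proper $q$-colorings of a planar graph is \#P-hard.
\end{theorem}

\begin{lemma}\label{lem:complete}
If $q\ge3$ and $\Gamma$ is complete, then $\PlGH(M)$ is \#P-hard.
\end{lemma}
\begin{proof}
The realizable matrix $\Top(K(2))$ equals $J-I$, and $Z_{J-I}$ counts proper $q$-colorings.
\end{proof}

\section{Identity on Shortest Paths}\label{sec:path}

We now use the maximality of $\Gamma$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:path}
Let $i,j$ be vertices at distance $\ell\ge1$ in $\Gamma$. Then $d_{ij}=\ell$, and there are exactly $\ell!$ shortest paths from $i$ to $j$. For every such path $i=i_0,i_1,\dots,i_\ell=j$ and every positive $N\in\gen M$,
\begin{equation}\label{eq:path}
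\widehat N_{ij}=\widehat N_{i_0i_1}\widehat N_{i_1i_2}\cdots\widehat N_{i_{\ell-1}i_\ell}.
\end{equation}
\end{lemma}
\begin{proof}
Let $W$ agree with $\widehat N$ on the edges of $\Gamma$ and be zero elsewhere, including on the diagonal. Then
\[
Q(s)=K(s)\circ\widehat N=I+sW+O(s^2).
\]
For small $s>0$, the matrix $Q(s)$ is realizable, positive and positive definite. Its logarithm $L(s)=sW+O(s^2)$ is non-zero on every edge of $\Gamma$. By the choice of $P$, it follows that $L(s)_{ab}=0$ whenever $a,b$ are distinct and not adjacent in $\Gamma$.

Consequently $(L(s)^n)_{ij}=0$ for $n<\ell$, and the series $Q(s)=\sum_nL(s)^n/n!$ gives
\[
s^{d_{ij}}\widehat N_{ij}=\frac{s^\ell}{\ell!}(W^\ell)_{ij}+O(s^{\ell+1}).
\]
We have $(W^\ell)_{ij}=\sum_\gamma x_\gamma>0$, where $\gamma$ ranges over the shortest paths from $i$ to $j$ and $x_\gamma$ is the product of the entries of $\widehat N$ along $\gamma$. Hence $d_{ij}=\ell$ and $\sum_\gamma x_\gamma=\ell!\,\widehat N_{ij}$.

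This holds for every positive realizable matrix. Applying it to $J=K(1)$, to $N$ and to $N\circ N$, we get
\[
\sum_\gamma1=\ell!,\qquad\sum_\gamma x_\gamma=\ell!\,\widehat N_{ij},\qquad\sum_\gamma x_\gamma^2=\ell!\,\widehat N_{ij}^{\,2}.
\]
Therefore $\sum_\gamma(x_\gamma-\widehat N_{ij})^2=0$, which is \eqref{eq:path}.
\end{proof}

For a shortest path $i,k,j$, the identity \eqref{eq:path} reads
\begin{equation}\label{eq:two}
N_{ij}N_{kk}=N_{ik}N_{kj}.
\end{equation}
When $q\le4$, this is enough to decompose $M$.

\begin{lemma}\label{lem:tensor}
Suppose that $q\le4$ and $\Gamma$ is not complete. Then $q=4$, and after relabeling $[4]$ there are $x,y,c,\alpha_1,\alpha_2>0$ such that
\[
K(s)=T(s)\otimes T(s),\qquad\widehat M=T(x)\otimes T(y),\qquad D_M=c\,\diag(1,\alpha_1)\otimes\diag(1,\alpha_2).
\]
\end{lemma}
\begin{proof}
Some two vertices are at distance two, and by Lemma~\ref{lem:path} they have two common neighbors. So $q=4$. Call the two vertices $1,4$ and their common neighbors $2,3$. Put $\delta=d_{23}\in\{1,2\}$ and $w_i=M_{ii}$. The positive realizable matrix $N=K(s)D_MK(s)$ has entries
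\begin{align*}
N_{14}&=s^2(w_1+w_2+w_3+w_4), & N_{12}&=s\,(w_1+w_2+s^\delta w_3+s^2w_4),\\
N_{22}&=w_2+O(s^2), & N_{24}&=s\,(w_2+w_4+s^\delta w_3+s^2w_1).
\end{align*}
By \eqref{eq:two}, $N_{14}N_{22}=N_{12}N_{24}$ for all $s>0$. Dividing by $s^2$,
\[
(w_1+w_2+w_3+w_4)\,w_2=(w_1+w_2+s^\delta w_3)(w_2+w_4+s^\delta w_3)+O(s^2).
\]
The constant terms give $w_1w_4=w_2w_3$, which is the stated form of $D_M$. If $\delta=1$, the right side would have a positive coefficient of $s$. So $\delta=2$, the graph $\Gamma$ is a $4$-cycle, and $K(s)=T(s)\otimes T(s)$.

Now we apply \eqref{eq:path} to $M$ itself:
\[
\widehat M_{14}=\widehat M_{12}\widehat M_{24}=\widehat M_{13}\widehat M_{34},\qquad
\widehat M_{23}=\widehat M_{12}\widehat M_{13}=\widehat M_{24}\widehat M_{34}.
\]
Dividing the first chain by the second gives $\widehat M_{24}/\widehat M_{13}=\widehat M_{13}/\widehat M_{24}$. Hence $\widehat M_{13}=\widehat M_{24}=:x$, and then $\widehat M_{12}=\widehat M_{34}=:y$ and $\widehat M_{14}=\widehat M_{23}=xy$. This says that $\widehat M=T(x)\otimes T(y)$.
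\end{proof}

\section{Reduction from Independent Sets}\label{sec:field}

It remains to deal with the diagonal of $M$. For this we need our second source of hardness.

\begin{theorem}[\cite{Vad}]\label{thm:is}
Counting the independent sets of a planar bipartite graph is \#P-hard.
\end{theorem}

\begin{lemma}\label{lem:field}
Suppose that $K(s)=T(s)^{\otimes r}$ and $D_M=c\bigotimes_{h=1}^r\diag(1,\alpha_h)$, where some $\alpha_h\ne1$. Then $\PlGH(M)$ is \#P-hard.
\end{lemma}
\begin{proof}
Exchanging the two states of the $h$-th factor preserves $T(s)$, and replaces $\alpha_h$ by $1/\alpha_h$ after a change of $c$. So we may assume that all $\alpha_h\le1$, and then $\alpha=\min_h\alpha_h<1$. Consider the realizable matrix
\[
N=c^{-2}\,D_M\,K(1/\alpha)\,D_M=\bigotimes_{h=1}^r\begin{pmatrix}1&\alpha_h/\alpha\\ \alpha_h/\alpha&\alpha_h^2\end{pmatrix}.
\]
The largest entries of the $h$-th factor are marked by
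\[
Y=\begin{pmatrix}1&1\\1&0\end{pmatrix}\ \text{ if }\alpha_h=\alpha,\qquad\text{and by}\qquad X=\begin{pmatrix}0&1\\1&0\end{pmatrix}\ \text{ if }\alpha_h>\alpha.
\]
Thus $\Top(N)\cong Y^{\otimes k}\otimes X^{\otimes(r-k)}$ for some $k\ge1$. If $G$ is connected and bipartite, then $Z_X(G)=2$, and $Z_Y(G)$ is the number of independent sets of $G$. We recover this number from $Z_{\Top(N)}(G)=2^{r-k}Z_Y(G)^k$ by taking an integer $k$-th root. Now apply Lemma~\ref{lem:interp} and Theorem~\ref{thm:is}.
\end{proof}

This completes the case of positive matrices.

\begin{theorem}\label{thm:positive}
Let $M\in\Sym_q^{\tt F}(\R_{>0})$ with $q\le4$. If $M$ is not an Ising product, then $\PlGH(M)$ is \#P-hard.
\end{theorem}
\begin{proof}
There is nothing to prove for $q=1$. If $q\ge3$ and $\Gamma$ is complete, use Lemma~\ref{lem:complete}. In the remaining cases, for $r=1$ or $r=2$ we have
\[
K(s)=T(s)^{\otimes r},\qquad\widehat M=\bigotimes_{h=1}^rT(x_h),\qquad D_M=c\bigotimes_{h=1}^r\diag(1,\alpha_h).
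\]
This is clear for $q=2$, and otherwise it is Lemma~\ref{lem:tensor}. If all $\alpha_h=1$, then $M=c\widehat M$ is an Ising product. If not, Lemma~\ref{lem:field} applies.
\end{proof}

\section[Dichotomy for 4 x 4 matrices]{Dichotomy for $4\times4$ matrices}\label{sec:dichotomy}

We now allow zero entries. As in~\cite{CM24}, we separate components, take odd powers in the non-bipartite case, and square in the bipartite case. The \emph{support graph} of $M$ has vertex set $[q]$, with an edge or loop $ij$ whenever $M_{ij}\ne0$. The principal submatrices on its connected components are the \emph{blocks} of $M$.

The next lemma is the planar form of~\cite[Lemma 4.6]{CCL}. We include the short argument of~\cite[Lemma 2.3]{LM}.

\begin{lemma}\label{lem:block}
If $M\cong A\oplus B$, then $\PlGH(A)\le\PlGH(M)$.
\end{lemma}
\begin{proof}
For a connected planar graph $G$ with a root $v$, let $z(G,v)\in\R^q$ be the vector whose $i$-th coordinate is the contribution to $Z_M(G)$ of the maps with $\sigma(v)=i$. Fix rooted graphs $(G_1,v_1),\dots,(G_k,v_k)$ whose vectors form a basis for the span of all such vectors. Gluing $G$ to $G_j$ at the roots gives a planar graph whose partition function is the inner product of $z(G,v)$ and $z(G_j,v_j)$. Since the Gram matrix of the basis is fixed and invertible, $k$ oracle calls determine $z(G,v)$. As $G$ is connected, $Z_A(G)$ is the sum of the coordinates of $z(G,v)$ that belong to $A$.
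\end{proof}

\begin{lemma}\label{lem:connected}
Let $M\in\Sym_q^{\tt F}(\R_{\ge0})$ with $q\le4$ have a connected support graph. If $M$ is not an Ising product, then $\PlGH(M)$ is \#P-hard.
\end{lemma}
\begin{proof}
First suppose that the support graph is not bipartite. Then $M^n$ is positive for some odd $n$. By Lemma~\ref{lem:interp} and Theorem~\ref{thm:positive}, $\PlGH(M)$ is \#P-hard unless $M^n\cong c\bigotimes_hA_h$ for Ising matrices $A_h$. A real symmetric matrix has a unique real symmetric $n$-th root, so in that case $M\cong c^{1/n}\bigotimes_hA_h^{1/n}$. The root of an Ising matrix with entries $a,b$ has diagonal entries $(u+v)/2$ and off-diagonal entries $(u-v)/2$, where $u=(a+b)^{1/n}$ and $v=(a-b)^{1/n}$. As $u\ge|v|$, it is again an Ising matrix. So $M$ is an Ising product.

Now suppose that $M\cong\left(\begin{smallmatrix}0&B\\B^{\tt T}&0\end{smallmatrix}\right)$. Full rank forces $B$ to be square and invertible. If $q=2$, then $M$ is an Ising matrix. If $q=4$, connectivity allows at most one zero entry in $B$, so both summands of $M^2\cong BB^{\tt T}\oplus B^{\tt T}B$ lie in $\Sym_2^{\tt F}(\R_{>0})$. By Lemma~\ref{lem:block} and Theorem~\ref{thm:positive}, $\PlGH(M^2)\le\PlGH(M)$ is \#P-hard unless both have constant diagonal, that is,
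\[
B_{11}^2+B_{12}^2=B_{21}^2+B_{22}^2\qquad\text{and}\qquad B_{11}^2+B_{21}^2=B_{12}^2+B_{22}^2.
\]
These equations give $B_{11}=B_{22}$ and $B_{12}=B_{21}$. Then $M\cong\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\otimes B$ is an Ising product.
\end{proof}

We can now prove the theorem of Cai and Maran.

\begin{theorem}\label{thm:main}
Let $M\in\Sym_4^{\tt F}(\R_{\ge0})$. Suppose that there are smaller matrices $A$ and $B$, with $\PlGH(A)$ and $\PlGH(B)$ polynomial time tractable, such that
\begin{enumerate}
\item[(1)] $M\cong A\oplus B$, or
\item[(2)] $M\cong A\otimes B$.
\end{enumerate}
Then $\PlGH(M)$ is polynomial time tractable. In every other case it is \#P-hard.
\end{theorem}
\begin{proof}
Tractability follows from \eqref{eq:sumprod}. For hardness, note that every block of $M$ has full rank. If some block is not an Ising product, then $\PlGH(M)$ is \#P-hard by Lemmas~\ref{lem:block} and~\ref{lem:connected}. So assume that every block is an Ising product. By Theorem~\ref{thm:fkt} and \eqref{eq:sumprod}, every direct sum of Ising products is tractable. Hence (1) holds if $M$ has more than one block. If $M$ has a single block, it is isomorphic to a tensor product of two Ising matrices, and (2) holds.
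\end{proof}

\begin{remark*}
The proof gives an explicit criterion for all $q\le4$: a matrix in $\Sym_q^{\tt F}(\R_{\ge0})$ is tractable if all its blocks are Ising products, and is \#P-hard otherwise. The tractable cases need only sums, products and the FKT algorithm, which is the universality statement of~\cite{CM24}.
\end{remark*}

\appendix
\section{Larger Domains}\label{app}

Here we reprove the dichotomy of~\cite{CT,LM} for positive full rank matrices of any size; the tractable side is Theorem~\ref{thm:fkt}. The use of a bridge gadget in Step~1 and the transport of cliques in Step~3 follow~\cite{LM}. Step~2, which replaces their entropy argument, combines Lemma~\ref{lem:path} with an expansion similar to one in~\cite{CT}.

\begin{theorem}
Theorem~\ref{thm:positive} holds for every $q$.
\end{theorem}
\begin{proof}
Add to Definition~\ref{def:gen} the planar bridge gadget, which turns $N,N'$ into the matrix with $(a,b)$ entry $\sum_{x,y}N_{ax}N_{ay}N'_{xy}N_{xb}N_{yb}$. Choose $P$ and $\Gamma$ in the enlarged set $\gen M$. Lemmas~\ref{lem:interp}, \ref{lem:kernel}, \ref{lem:path} and~\ref{lem:field} hold with the same proofs. Put $w_i=M_{ii}$.

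\smallskip\noindent\emph{Step 1. If $d_{ij}=2$, then the two common neighbors $k,l$ of $i,j$ are not adjacent, and $w_iw_j=w_kw_l$.}
Take $N=K(s)$ and a positive realizable $N'$. The bridge has $(a,b)$ entry $s^{2d_{ab}}(S_{ab}+O(s))$, where $S_{ab}$ is the sum of $N'_{xy}$ over all $x,y$ that lie on shortest paths from $a$ to $b$. By \eqref{eq:two}, $S_{ij}S_{kk}=S_{ik}S_{kj}$. For $N'=K(u)$ this says $4+8u+2u^2+2u^{d_{kl}}=(2+2u)^2$, so $d_{kl}=2$. For $N'=D_MJD_M$ it says, after taking square roots, that $(w_i+w_j+w_k+w_l)w_k=(w_i+w_k)(w_k+w_j)$. So $w_iw_j=w_kw_l$.

\smallskip\noindent\emph{Step 2. Induced $4$-cycles embed as rectangles.}
Let $v_a\in\R^q$ be the vector $(d_{ax})_{x\in[q]}$ with its mean subtracted from each coordinate. These vectors are distinct, since $v_a$ has its unique minimum at position $a$. For $N=K(e^t)^2$ we have $N_{ab}=\sum_xe^{t(d_{ax}+d_{bx})}$, and Taylor expansion gives
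\[
\log\bigl(\widehat N_{ab}\bigr)=-\frac{t^2}{2q}\,\|v_a-v_b\|^2+O(t^3).
\]
By \eqref{eq:path}, $\|v_a-v_b\|^2$ is additive along shortest paths. So the two edges of an induced path of length two are orthogonal. If $e_1,\dots,e_4$ are the edge vectors around an induced $4$-cycle, then $e_1+e_3=-(e_2+e_4)$ is orthogonal to itself, and hence is zero. We identify each vertex $a$ with $v_a$. Together with Step~1, this proves:
\begin{itemize}
\item[($*$)] If $a,b,c$ is an induced path, then $a-b\perp c-b$. The other common neighbor of $a$ and $c$ is $a+c-b$, and it is not adjacent to $b$.
\end{itemize}

\noindent\emph{Step 3. $\Gamma$ is a Cartesian product of cliques.}
By Step~1, the neighbors of any vertex induce a disjoint union of cliques. Let $x$ and $y=x+f$ be adjacent, and let $C$ be the maximal clique containing both. By ($*$), the map $u\mapsto u+f$ is a bijection from the neighbors of $x$ outside $C$ to the neighbors of $y$ outside $C$, and $u$ is adjacent to $u+f$.

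This bijection preserves adjacency. Indeed, let $u,u'$ be adjacent. Then $u$ is not adjacent to $u'+f$, for otherwise $u$ and $y$ would have the three common neighbors $x$, $u+f$ and $u'+f$. So ($*$) applies to the path $u,u',u'+f$, and shows that $u+f$ is adjacent to $u'+f$. The same holds with $x$ and $y$ exchanged. Hence the maximal cliques through $y$ are $C$ and the translates by $f$ of the other maximal cliques through $x$.

Translate so that some vertex is $0$, and let $C_1,\dots,C_r$ be the maximal cliques through it. Their spans are mutually orthogonal by ($*$), so a sum $c_1+\dots+c_r$ with $c_h\in C_h$ determines its terms. By induction along edges, every vertex $x$ is such a sum, and the maximal cliques through $x$ are the sets $x-c_h+C_h$. Thus $\Gamma$ is the Cartesian product of $C_1,\dots,C_r$.

\smallskip\noindent\emph{Step 4. Hardness.}
Suppose that all $|C_h|=2$, so that $K(s)=T(s)^{\otimes r}$. As in Lemma~\ref{lem:tensor}, opposite edges of a $4$-cycle carry equal entries of $\widehat M$, and then \eqref{eq:path} gives $\widehat M=\bigotimes_hT(x_h)$. By Step~1, $D_M=c\bigotimes_h\diag(1,\alpha_h)$. We conclude as in Theorem~\ref{thm:positive}.

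Otherwise some $C_h$ has size $p\ge3$. The eigenvalues of $K(s)=\bigotimes_h((1-s)I+sJ)$ are the numbers $(1-s)^r\prod_{h\in U}\rho_{|C_h|}$ for $U\subseteq[r]$, where $\rho_n=(1+(n-1)s)/(1-s)$. For transcendental $s\in(0,1)$, the numbers $\rho_2,\rho_3,\dots$ are multiplicatively independent, by unique factorization in $\mathbb{Q}[s]$. So we obtain a spectral substitute by replacing $\rho_p$ with $1-p$, and replacing $(1-s)^r$ and every other $\rho_n$ with $1$. This substitute is a tensor product whose factors are $I-J$ on the cliques of size $p$ and $I$ on the others. On a connected graph, its partition function is a known non-zero multiple of a fixed positive power of the number of proper $p$-colorings. Theorem~\ref{thm:color} finishes the proof.
\end{proof}

\end{document}
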